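\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,enumerate}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Un}{\mathbb{U}_n}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\HS}{\mathrm{HS}}

\title{Failure of strong asymptotic freeness for tensor products of independent Haar unitaries of fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

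\begin{document}
\maketitle

\begin{abstract}
Bordenave and Collins proved that independent Haar variables on $\Un$ are strongly asymptotically free, as $n\to\infty$, in every nontrivial representation of fixed signature. They asked what happens when $n$ is fixed and the representation grows. In this paper, we fix $n$ and consider the tensor product of $q$ independent copies of their model, that is, Haar variables on $\Un^q$ in an irreducible representation. We show that these variables are asymptotically free but \emph{not} strongly asymptotically free, as soon as $q$ tends to infinity and is at least polylogarithmic in the size of the signature. For bounded signatures the obstruction is deterministic: no sequence of tensor products of $n$-dimensional unitary representations of a non-abelian free group converges strongly. The main tool is a non-commutative balancing theorem, which provides states where finitely many sums of $q$ one-body operators have fluctuations bounded independently of $q$. The case of a single copy remains open.
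\end{abstract}

\section{Introduction}

Independent Haar unitary matrices of large dimension are asymptotically free by a theorem of Voiculescu \cite{Voi}: normalized traces of polynomials in these matrices converge to their values in the regular representation of the free group. Asymptotic freeness is called strong if the operator norms converge as well. This finer property was established by Haagerup and Thorbj{\o}rnsen \cite{HT} for Gaussian matrices, by Collins and Male \cite{CM} for Haar unitaries, and by Bordenave and Collins \cite{BC19} for permutations.

In \cite{BC}, Bordenave and Collins replaced the fundamental representation of $\Un$ by the irreducible representation $V_{n,\rho}$ of signature $\rho$. They proved strong asymptotic freeness when $n\to\infty$ and the size of the signature satisfies $1\le|\rho|\le c\ln n/\ln\ln n$. The range was extended to $|\rho|\le n^A$ by Magee and de la Salle \cite{MdlS} for $A<1/42$, and by Chen, Garza-Vargas and van Handel \cite{CGvH} for $A<1/3$. Tensor products of independent matrices are treated in \cite{BeCa,BC23,CGvH}. All these results are positive, and in all of them $n$ tends to infinity.

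Two questions are left by \cite{BC}. The first is what happens when $n$ is fixed and the dimension of the representation grows. The second is whether anything other than fixed vectors can prevent Haar variables on a compact group from being strongly asymptotically free. It is pointed out in \cite{BC} that no other obstruction was known.

We answer the second question, with an obstruction that arises at fixed $n$. Let $U_{i,p}$ be independent Haar variables on $\Un$, and set
$$
W_i=\tilde\rho(U_{i,1})\otimes\cdots\otimes\tilde\rho(U_{i,q}),
$$
where $\tilde\rho$ is the representation on $V_{n,\rho}$. For $q=1$ this is the model of \cite{BC}. Additional copies bring additional randomness, and they make the normalized traces of nontrivial words exponentially small in $q$. Our result is that \emph{strong asymptotic freeness nevertheless fails whenever $q\to\infty$ and $q\ge C(\ln(2+|\rho|))^C$}. The failure is as large as it can be: the generators of a fixed free subgroup have a common almost invariant vector. The precise statements are Theorem \ref{th:haar} and Corollary \ref{cor:main}. When $\rho$ is fixed, no other choice of the matrices $U_{i,p}$ does better, by Theorem \ref{th:det}. For instance, tensor products of single-qubit gates never converge strongly to free Haar unitaries.

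We stress that the first question, in its original form $q=1$, is not settled here. A remark at the end of Section \ref{sec:states} explains why our obstruction cannot occur in that case.

Let us indicate where the difficulty lies. By a theorem of Thom \cite{Thom}, some nontrivial words take values within $\eta$ of the identity at all pairs of matrices in $\Un$. This rules out strong convergence when $q$ and $\rho$ are bounded. However, the word has to be fixed before $q$ tends to infinity. On the tensor product it acts as $e^{iH}$, where $H$ is a sum of $q$ one-body terms of size $\eta$, and the typical fluctuation of $H$ is of order $\eta\sqrt q$. We need a vector on which two such operators, which do not commute, are both of order $\eta$.

For commuting one-body terms, this is the balancing problem solved by Beck and Fiala \cite{BF} and by B\'ar\'any and Grinberg \cite{BG}. For non-commuting terms, the closest results that we know of concern macroscopic observables. Ogata \cite{Oga} approximates them by commuting operators with error $o(q)$, and joint approximate eigenspaces with growing windows are built in \cite{YFOW}. Theorem \ref{th:balance} gives a joint approximate eigenvector with error $O(1)$. We obtain it by iterating a step that takes the square root of the fluctuations. This step borrows the von Neumann model of measurement, and the idea of squeezing a collective spin by measurement and feedback \cite{TMW}. The bookkeeping of losses is that of a quadratic Newton scheme. A failure of strong convergence in a different model, matrices with fermionic entries, is the subject of \cite{Shl}.

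The paper is organized as follows. Section \ref{sec:main} states the results and outlines the proof. Section \ref{sec:meas} contains the measurement step. Section \ref{sec:states} iterates it to produce states with bounded fluctuations. Section \ref{sec:laws} completes the proofs of the main theorems. Section \ref{sec:app} is an appendix where plain asymptotic freeness is checked.

\section{Tensor products of unitaries of fixed dimension}
\label{sec:main}

\subsection{Main result}

Throughout, $n\ge2$ is fixed. Let $\dF_d$ be the free group on $d\ge 2$ generators, which contains $\dF_2$ as the subgroup generated by the first two. Let $\lambda$ be its left regular representation. A sequence of finite-dimensional unitary representations $\pi$ of $\dF_d$ is \emph{asymptotically free} if $\tr\,\pi(w)/\dim\pi\to0$ for every $w\ne1$. It is \emph{strongly asymptotically free} if moreover $\|\pi(P)\|\to\|\lambda(P)\|$ for every $P\in\dC[\dF_d]$.

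We call $(a,b)$ a \emph{free pair} if $a$ and $b$ freely generate a subgroup of $\dF_2$. In this case, Kesten's theorem \cite{Kes} gives
\begin{equation}\label{eq:kesten}
\|\lambda(P_{a,b})\|=2\sqrt3,\qquad\hbox{where } P_{a,b}=a+a^{-1}+b+b^{-1}.
\end{equation}

\begin{theorem}\label{th:det}
For every $\varepsilon>0$ there exists a free pair $(a,b)$, depending only on $n$ and $\varepsilon$, such that for every $q\ge1$ and all homomorphisms $\pi_1,\ldots,\pi_q:\dF_d\to\Un$,
$$
\|(\pi_1\otimes\cdots\otimes\pi_q)(P_{a,b})\|\ge4-\varepsilon .
$$
\end{theorem}

We now let the signature grow. We identify a signature $\rho$ with the highest weight $\rho_1\ge\cdots\ge\rho_n$ of an irreducible representation $\tilde\rho:\Un\to\mathbb U(V_{n,\rho})$, and we set $|\rho|=\sum_j|\rho_j|$. We always assume that $\dim V_{n,\rho}\ge2$. Let $\pi_{q,\rho}$ be the random representation of $\dF_d$ on $V_{n,\rho}^{\otimes q}$ which maps the $i$-th generator to the matrix $W_i$ of the introduction.

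\begin{theorem}\label{th:haar}
There exists a constant $C$, depending only on $n$, such that the following holds. For every $\varepsilon>0$ there exists a free pair $(a,b)$, depending only on $n$ and $\varepsilon$, such that for every signature $\rho$ and every $q\ge C(\ln(2+|\rho|))^C$, with probability at least $1-\exp(-q^{1/4})$,
$$
\|\pi_{q,\rho}(P_{a,b})\|\ge4-\varepsilon .
$$
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\rho=\rho(q)$ satisfy $q\ge C(\ln(2+|\rho|))^C$ for all $q$ large enough. With probability one, as $q\to\infty$, the sequence $\pi_{q,\rho}$ is asymptotically free, and none of its subsequences is strongly asymptotically free.
\end{corollary}

These outliers do not come from fixed vectors. Indeed, by the results of \cite{BGGT} on strongly dense subgroups, the group generated by $a$ and $b$ almost surely has dense image in $\Un^q$ modulo the center. It therefore acts irreducibly on $V_{n,\rho}^{\otimes q}$. This observation is not used below.

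The proof also gives the following balancing theorem, which does not involve free groups.

\begin{theorem}\label{th:balance}
For every $k\ge1$ there exists a constant $C(n,k)$ such that the following holds. Let $q\ge1$, and let $h_{i,p}$, $1\le i\le k$, $1\le p\le q$, be traceless Hermitian $n\times n$ matrices of norm at most one. Set
$$
H_i=\sum_{p=1}^q1^{\otimes(p-1)}\otimes h_{i,p}\otimes1^{\otimes(q-p)} .
$$
There exists a unit vector $\psi\in(\dC^n)^{\otimes q}$ such that $\|H_i\psi\|\le C(n,k)$ for all $i$.
\end{theorem}

\subsection{Overview of the proof}

The $p$-th factor of the tensor product determines a point $g_p$ of $M=\Un^2$, given by the images of the first two generators. To a function $X$ on $M$ with traceless Hermitian values, we associate the collective operator $J(X)$. It is the sum over $p$ of $X(g_p)$ acting on the $p$-th factor. Our goal is to find, for any given $R_0>1$, a unit vector $\psi$ such that
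\begin{equation}\label{eq:goal}
\|J(X)\psi\|\le K R_0^{\,s}\sup_M\|X\|\qquad\hbox{for all $s$ and all polynomials $X$ of degree at most $s$},
\end{equation}
where $K$ does not depend on $q$ or $\rho$. Such a vector is almost invariant under every word which is close to the identity in an analytic norm on $M$.

The vector is built from high degrees to low degrees. Assume that the operators of degree at most $2r$ have size $\sigma^2$ on some vector. The commutators of the operators of degree at most $r$ are among them. Hence the latter operators can be measured jointly with precision of order $\sigma$. The measured values, which have size $\sigma^2$, must then be cancelled with an error of order $\sigma$. For Theorem \ref{th:det} we use about $\sigma^2$ tensor factors that have been kept in reserve. For Theorem \ref{th:haar} a single factor may already fluctuate too much, and we use instead a small rotation of all factors.

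Each step replaces $(2r,\sigma^2)$ by $(r,L_r\sigma)$, where the loss $L_r$ is a power of the number of operators measured. Since $n$ is fixed, this number is polynomial in $r$. The series $\sum r^{-1}\ln L_r$ over the powers of two then converges, and this is what makes $K$ independent of the number of steps.

\section{Approximate joint measurement of collective operators}
\label{sec:meas}

\subsection{Weighted norms and balanced states}

Let $\fk$ be the space of traceless Hermitian $n\times n$ matrices, and write $\ad_WX=i[W,X]$. Let $M$ be a compact subset of $\dR^m$. We denote by $\cP_s$ the real vector space of restrictions to $M$ of polynomial maps $\dR^m\to\fk$ of degree at most $s$, and by $\cP$ the union of these spaces. We set $\|X\|=\sup_{g\in M}\|X(g)\|$, with the operator norm on $\fk$. Note that
\begin{equation}\label{eq:dim}
\dim\cP_{2r}\le N_r:=n^2(2r+1)^m .
\end{equation}
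For an integer $r\ge1$ and a real number $R\ge1$, we define a norm on $\cP$ by
$$
\|X\|_{r,R}=\inf\Big\{\sum_sR^{\max(r,s)}\|X_s\|\ :\ X=\sum_sX_s,\ X_s\in\cP_s\Big\},
$$
where the sums are finite. Since $\max(2r,s+s')\le\max(r,s)+\max(r,s')$, we have
\begin{equation}\label{eq:norms}
R^r\|X\|\le\|X\|_{r,R}\le\|X\|_{2r,R}\qquad\hbox{and}\qquad\|\ad_WX\|_{2r,R}\le2\|W\|_{r,R}\|X\|_{r,R}.
\end{equation}

Let $V=V_{n,\rho}^{\otimes q}$. For $Z\in\fk^q$, we set $\|Z\|=\max_p\|Z_p\|$, and we define the Hermitian operator $J(Z)$ on $V$ by $e^{i\tau J(Z)}=\bigotimes_p\tilde\rho(e^{i\tau Z_p})$, $\tau\in\dR$. The map $J$ is linear, and
\begin{equation}\label{eq:cov}
e^{-iJ(W)}J(Z)e^{iJ(W)}=J(e^{-\ad_W}Z).
\end{equation}
As $e^{-\tau\ad_W}$ is an isometry, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\|e^{-\ad_W}Z-Z\|\le2\|W\|\|Z\|\qquad\hbox{and}\qquad\|e^{-\ad_W}Z-Z+\ad_WZ\|\le2\|W\|^2\|Z\| .
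\end{equation}
Given points $g_1,\ldots,g_q$ of $M$ and a map $X:M\to\fk$, we write $J(X)$ for $J((X(g_p))_p)$.

\begin{definition}
A \emph{state} is a unit vector $\psi\in V\otimes\cK$, where $\cK$ is any auxiliary Hilbert space. Operators on $V$ act on the first factor. The state is \emph{$(r,R)$-balanced} if $\|J(X)\psi\|\le\|X\|_{r,R}$ for all $X\in\cP$. Equivalently, $\|J(X)\psi\|\le R^{\max(r,s)}\|X\|$ for all $s\ge 0$ and $X\in\cP_s$.
\end{definition}

\subsection{The measurement lemma}

In the next statement, the outcome of the measurement is a linear form $t$ on $\cP_{2r}$. The dual space $\cP_{2r}^*$ carries a Lebesgue measure, and $t(X)$ also denotes the operator of multiplication by the function $t\mapsto t(X)$.

\begin{lemma}\label{le:meas}
Let $\psi\in V\otimes\cK$ be $(2r,R)$-balanced, and set $\sigma=R^r$ and $N=N_r$. There exists a state $\Psi\in L^2(\cP_{2r}^*;V\otimes\cK)$ with the following properties.
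\begin{enumerate}[(i)]
\item Every $t$ in the support of $\Psi$ satisfies $|t(X)|\le18N^4\sigma^2\|X\|$ for all $X\in\cP_{2r}$.
\item $\|(J(X)-t(X))\Psi\|\le12N^2\|X\|_{r,R}$ for all $X\in\cP_{2r}$.
\item $\|J(X)\Psi\|\le6\|X\|_{2r,R}$ for all $X\in\cP$.
\item For every operator $B$ on $V$, we have $\|B\Psi\|\le2\sup\{\|Be^{iJ(W)}\psi\|:W\in\fk^q,\ \|W\|\le1/(2\sigma)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Auerbach's lemma, every finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm one. Let $(X_\alpha)$ be such a basis of $(\cP_{2r},\|\cdot\|_{r,R})$. We write $W=\sum_\alpha w_\alpha X_\alpha$ and set
$$
\varphi(W)=\prod_\alpha\sqrt{2N}\cos(\pi Nw_\alpha)\,\mathbf 1_{|w_\alpha|\le1/(2N)},\qquad\Psi_0(W)=\varphi(W)\,e^{iJ(W)}\psi .
$$
Then $\|\varphi\|_{L^2}=1$ and $\|\partial_\alpha\varphi\|_{L^2}=\pi N$.

On the support of $\varphi$ we have $\|W\|_{r,R}\le1/2$. By \eqref{eq:norms}, this implies that $\|W\|\le1/(2\sigma)$ and that $\|\ad_W^jX\|_{2r,R}\le\|X\|_{r,R}$ for all $j\ge1$. Consequently,
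\begin{equation}\label{eq:adj}
\|J(\ad_W^jX)\psi\|\le\|X\|_{r,R}\qquad\hbox{for all $j\ge1$ and $X\in\cP$}.
\end{equation}
Expanding the exponential in \eqref{eq:cov}, we obtain
\begin{equation}\label{eq:Psi0}
\|J(X)\Psi_0\|\le e\,\|X\|_{2r,R}.
\end{equation}

Let $T(X)$ be $-i$ times the derivative in the direction $X\in\cP_{2r}$. These self-adjoint operators commute with each other and with all operators on $V$. By Duhamel's formula and \eqref{eq:cov},
$$
(T(X_\alpha)-J(X_\alpha))\Psi_0=-i(\partial_\alpha\varphi)\,e^{iJ(W)}\psi+\varphi\,e^{iJ(W)}\int_0^1J\big((e^{-\tau\ad_W}-e^{-\ad_W})X_\alpha\big)\psi\,d\tau .
$$
The terms of order zero in the two exponentials cancel. By \eqref{eq:adj}, the right-hand side has norm at most $\pi N+e-1\le6N$. Summing over the coordinates of $X$, we get
\begin{equation}\label{eq:TJ}
\|(T(X)-J(X))\Psi_0\|\le6N^2\|X\|_{r,R}\qquad\hbox{for all $X\in\cP_{2r}$}.
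\end{equation}

Let now $(Z_\beta)$ be an Auerbach basis of $(\cP_{2r},\|\cdot\|)$. Since $\|Z_\beta\|_{2r,R}\le\sigma^2$, equations \eqref{eq:Psi0} and \eqref{eq:TJ} give $\|T(Z_\beta)\Psi_0\|\le9N^2\sigma^2$. Let $E$ be the joint spectral projection on which $|T(Z_\beta)|\le18N^3\sigma^2$ for all $\beta$. By Chebyshev's inequality, $\|(1-E)\Psi_0\|^2\le1/4$, so that $\|E\Psi_0\|\ge1/2$.

We define $\Psi$ as the Fourier transform in $W$ of $E\Psi_0/\|E\Psi_0\|$. This transform turns $T(X)$ into $t(X)$, and (i) follows by expanding $X$ in the basis $(Z_\beta)$. The projection $E$ commutes with the operators appearing in (ii)--(iv). These properties thus follow from the corresponding bounds on $\Psi_0$, at the cost of a factor $2$.
\end{proof}

\section{States with bounded collective fluctuations}
\label{sec:states}

\subsection{Main technical statement}

\begin{theorem}\label{th:states}
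Let $R_0>1$. There exist constants $K$ and $C$, depending only on $n$, $m$ and $R_0$, such that a state satisfying \eqref{eq:goal} exists in each of the following cases.
\begin{enumerate}[(i)]
\item The representation $\tilde\rho$ is the fundamental one, and $q\ge1$ and $g_1,\ldots,g_q\in M$ are arbitrary.
\item The set $M$ is $\Un^2\subset\dR^{4n^2}$, the signature $\rho$ is arbitrary, $q\ge C(\ln(2+|\rho|))^C$, and $(g_1,\ldots,g_q)$ lies in a subset of $M^q$ of Haar measure at least $1-\exp(-q^{1/4})$.
\end{enumerate}
\end{theorem}

Both cases use the same scales. From now on, $r$ ranges over the powers of two. We set
$$
c_r=36n^2N_r^6\qquad\hbox{and}\qquad L_r=9c_r^2 .
$$
These quantities are polynomial in $r$. We may therefore fix a power of two $r_0=r_0(n,m,R_0)$ such that
\begin{equation}\label{eq:r0}
\prod_{r\ge r_0}L_r^{1/r}\le R_0^{1/2}\qquad\hbox{and}\qquad R_0^{r/4}\ge L_r^2\quad\hbox{for all $r\ge r_0$}.
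\end{equation}
Given a power of two $r_1\ge r_0$ and a number $R_{r_1}\in[R_0^{1/4},R_0^{1/2}]$, we define downwards
$$
R_r=L_r^{1/r}R_{2r},\qquad r_0\le r<r_1 .
$$
All these numbers lie in $[R_0^{1/4},R_0]$. Hence an $(r_0,R_{r_0})$-balanced state satisfies \eqref{eq:goal} with $K=R_0^{r_0}$, whatever the value of $r_1$. We also record that a state $\psi'$ is $(r,R_r)$-balanced as soon as
\begin{equation}\label{eq:step}
\|J(X)\psi'\|\le L_r\,R_{2r}^{\max(r,s)}\|X\|\qquad\hbox{for all $s\ge 0$ and $X\in\cP_s$}.
\end{equation}

\subsection{Proof of Theorem \ref{th:states}(i)}

For $A\subset\{1,\ldots,q\}$, we set $\|X\|_A=\max_{p\in A}\|X(g_p)\|$, and we denote by $J_A$ the collective operator of the factors in $A$. We say that a state is \emph{balanced on $A$} if it is a state of these factors, and it is balanced when $M$ is replaced by the finite set $\{g_p:p\in A\}$. The reserve factors are chosen by the classical maximal determinant argument.

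\begin{lemma}\label{le:norming}
Every nonempty $A$ contains a nonempty subset $S$ with at most $N_r$ elements such that $\|X\|_A\le N_r\|X\|_S$ for all $X\in\cP_{2r}$.
\end{lemma}

\begin{proof}
Consider the compact set of linear forms $X\mapsto\langle X(g_p)v,v\rangle$ on $\cP_{2r}$, where $p\in A$ and $v$ is a unit vector. Choose in this set a basis of its span whose determinant has maximal absolute value. By Cramer's rule, every form in the set is a combination of this basis with coefficients in $[-1,1]$. We take for $S$ the set of indices $p$ used by the basis.
\end{proof}

We take $r_1=2^qr_0$ and $R_{r_1}=R_0^{1/2}$, and we define decreasing sets $A_r$, starting from $A_{r_0}=\{1,\ldots,q\}$. Given $A_r$, we set
$$
R=R_{2r},\qquad\sigma=R^r,\qquad N=N_r,\qquad\ell=\lceil18nN^5\sigma^2\rceil\le19nN^5\sigma^2 .
$$
We remove from $A_r$ successively $\ell$ subsets $S_1,\ldots,S_\ell$, each obtained by applying Lemma \ref{le:norming} to what remains. We stop earlier if nothing remains. Let $A_{2r}$ be the remaining set. Then $A_{r_1}$ is empty.

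We prove by downward induction that there is a state which is $(r,R_r)$-balanced on $A_r$. There is nothing to prove if $A_r$ is empty.

Assume first that $A_{2r}$ is nonempty. Lemma \ref{le:meas}, applied on the set $\{g_p:p\in A_{2r}\}$ to the state given by the induction hypothesis, provides a state $\Psi$. For $t$ in its support, $X\in\cP_{2r}$ and $1\le j\le\ell$, we have
$$
|t(X)|\le18N^4\sigma^2\|X\|_{A_{2r}}\le18N^5\sigma^2\Big(\sum_{p\in S_j}\|X(g_p)\|_\HS^2\Big)^{1/2}.
$$
By the Riesz representation theorem, there are matrices $\tau_p(t)\in\fk$, depending linearly on $t$, such that for every $j$,
$$
t(X)=\sum_{p\in S_j}\tr(\tau_p(t)X(g_p))\qquad\hbox{and}\qquad\|\tau_p(t)\|\le18N^5\sigma^2 .
$$
Our choice of $\ell$ ensures that $n^{-1}1-\ell^{-1}\tau_p(t)$ is a density matrix. Its square root is a unit vector of $\dC^n\otimes\dC^n$, where the second factor is regarded as auxiliary. Let $\chi_t$ be the tensor product of these vectors over $p\in S:=A_r\setminus A_{2r}$.

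For $X\in\cP_{2r}$, the operator $J_S(X)$ has mean $-t(X)$ in the product state $\chi_t$. Its variance is a sum of at most $\ell N$ one-body variances. Therefore
$$
\|(J_S(X)+t(X))\chi_t\|\le\sqrt{\ell N}\,\|X\|_{A_r}\le\sqrt{19n}\,N^3\sigma\|X\|_{A_r}.
$$
We set $\psi'(t)=\Psi(t)\otimes\chi_t$. Let $X\in\cP_s$. If $s\le2r$, we write $J_{A_r}(X)=(J_{A_{2r}}(X)-t(X))+(J_S(X)+t(X))$, and Lemma \ref{le:meas}(ii) gives
$$
\|J_{A_r}(X)\psi'\|\le\big(12N^2+\sqrt{19n}\,N^3\big)R^{\max(r,s)}\|X\|_{A_r}.
$$
If $s>2r$, then $\sigma^2\le R^s$. Lemma \ref{le:meas}(iii) and the bound $\|J_S(X)\|\le\ell N\|X\|_{A_r}$ give
$$
\|J_{A_r}(X)\psi'\|\le\big(6+19nN^6\big)R^s\|X\|_{A_r}.
$$
Both constants are at most $L_r$, so \eqref{eq:step} holds on $A_r$.

If $A_{2r}$ is empty, then $A_r$ has at most $\ell N$ elements. The same bounds hold for $\psi'=\chi_0$, in which all density matrices equal $n^{-1}1$. This completes the induction. Since $\|X\|_{A_{r_0}}\le\|X\|$, the state obtained for $r=r_0$ satisfies \eqref{eq:goal}. \qed

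\subsection{Proof of Theorem \ref{th:states}(ii)}

Let $D_\rho$ be the traceless part of $\mathrm{diag}(\rho_1,\ldots,\rho_n)$, and let $\kappa$ be its trace norm. Since $\rho_1-\rho_n\ge1$, we have $1\le\kappa\le2|\rho|$. We set $\Lambda=q\kappa$. The weights of $\tilde\rho$ lie in the convex hull of the permutations of $\rho$, and hence
\begin{equation}\label{eq:Lambda}
\|J(Z)\|\le\Lambda\|Z\|\qquad\hbox{for all $Z\in\fk^q$}.
\end{equation}

We choose $r_1$ so that $R_{r_1}:=\Lambda^{2/(3r_1)}$ lies in $[R_0^{1/4},R_0^{1/2}]$. Thus $r_1$ is of order $\ln\Lambda$. If $C$ is large enough, the assumption on $q$ ensures that $q$ is as large as we wish, that $r_1\ge r_0$, and that
\begin{equation}\label{eq:Nq}
N_{r_1}\le q^{1/100}.
\end{equation}
This is the only use of that assumption.

\subsubsection{The initial state}

\begin{lemma}\label{le:init}
Let $g_1,\ldots,g_q$ be independent and Haar-distributed on $M$. With probability at least $1-\exp(-q^{1/4})$, there exist a state $\psi_0$ and a linear form $\xi$ on $\fk^q$ with the following properties.
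\begin{enumerate}[(i)]
\item $\|(J(Z)-\xi(Z))\psi_0\|\le\sqrt{n\Lambda}\,\|Z\|$ for all $Z\in\fk^q$.
\item $\xi(X)=0$ for all $X\in\cP_{2r_1}$.
\item If $r\le r_1$ and $f$ is a linear form of norm at most one on $(\cP_{2r},\|\cdot\|)$, then there exists $Y\in\fk^q$ such that $\|Y\|\le2n^2N_r/\Lambda$ and $\xi(\ad_YX)=f(X)$ for all $X\in\cP_{2r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a unit highest weight vector. For $h_1,\ldots,h_q\in\Un$ to be chosen, we set
$$
\psi_0=\bigotimes_p\tilde\rho(h_p)v,\qquad\nu_p=\kappa^{-1}h_pD_\rho h_p^*,\qquad F(Z)=\frac1q\sum_p\tr(\nu_pZ_p),\qquad\xi=\Lambda F .
$$
For $j<k$, the lowering operators $E_{kj}$ map $v$ to orthogonal vectors of squared norms $\rho_j-\rho_k$. Hence the action of $x\in\fk$ has mean $\tr(D_\rho x)$ in the state $v$, and variance $\sum_{j<k}|x_{jk}|^2(\rho_j-\rho_k)\le n\kappa\|x\|^2$. This proves (i) for every choice of the $h_p$.

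We equip $\cP$ with the norm $\|X\|_2=(\int_M\|X(g)\|_\HS^2\,dg)^{1/2}$. Let $(e_\alpha)$ be an orthonormal basis of $\cP_{2r}$. The function $\sum_\alpha\|e_\alpha(g)\|_\HS^2$ does not depend on the basis, and $\cP_{2r}$ is invariant under the translations of the group $M$. This function is therefore constant, equal to $\dim\cP_{2r}$, and
\begin{equation}\label{eq:nik}
\sup_g\|X(g)\|_\HS\le\sqrt{N_r}\,\|X\|_2\qquad\hbox{for all $X\in\cP_{2r}$}.
\end{equation}
For $Z\in\cP$, we define $Y^Z\in\fk^q$ by $Y^Z_p=i[Z(g_p),\nu_p]$. Then $\|Y^Z\|\le2\|Z\|$, and
\begin{equation}\label{eq:Q}
F(\ad_{Y^Z}X)=\frac1q\sum_p\tr(Y_p^ZY_p^X)=:Q(Z,X).
\end{equation}
We claim that, with the stated probability, the $h_p$ can be chosen so that on $\cP_{2r_1}$,
\begin{equation}\label{eq:FQ}
F=0\qquad\hbox{and}\qquad Q(X,X)\ge n^{-2}\|X\|_2^2 .
\end{equation}
This gives (ii). For (iii), let $Z\in\cP_{2r}$ solve $Q(Z,\cdot)=f$ on $\cP_{2r}$. By \eqref{eq:nik} we have $\|Z\|_2\le n^2\sqrt{N_r}$, and then $\|Z\|\le n^2N_r$. We take $Y=Y^Z/\Lambda$.

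To prove the claim, we set $N=N_{r_1}$, and we first draw the $h_p$ independently from the Haar measure. Then $\EE F=0$. The adjoint representation on $\fk$ is irreducible and $\|\nu_p\|_\HS^2\ge1/n$, so that
$$
\EE\,Q(X,X)=\frac{2n\|\nu_1\|_\HS^2}{n^2-1}\,\|X\|_2^2\ge\frac2{n^2}\|X\|_2^2 .
$$
In an orthonormal basis of $\cP_{2r_1}$, the entries of $F$ and $Q$ are averages of $q$ independent variables bounded by $4N$. By Hoeffding's inequality, each entry is within $q^{-1/3}$ of its mean, except with probability $2\exp(-q^{1/3}/(32N^2))$. In view of \eqref{eq:Nq}, with probability at least $1-\exp(-q^{1/4})$ we have, on $\cP_{2r_1}$,
\begin{equation}\label{eq:start}
|F(X)|\le q^{-1/4}\|X\|_2\qquad\hbox{and}\qquad Q(X,X)\ge\tfrac32n^{-2}\|X\|_2^2 .
\end{equation}
In particular, the set of $(g_p)$ for which some $(h_p)$ satisfies \eqref{eq:start} has at least this measure.

We now correct the $h_p$ by Newton's method. Assume that $Q$ satisfies the bound in \eqref{eq:FQ}, and that the norm $\theta$ of $F$ on $(\cP_{2r_1},\|\cdot\|_2)$ is at most $q^{-1/4}$. Let $Z\in\cP_{2r_1}$ solve $Q(Z,\cdot)=-F$, and let $Y=Y^Z$, so that $\|Y\|\le2n^2\sqrt N\theta$. We replace $h_p$ by $e^{-iY_p}h_p$, which replaces $F$ by $F\circ e^{\ad_Y}$. By \eqref{eq:taylor}, \eqref{eq:nik} and \eqref{eq:Q}, the new form has norm at most
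$$
8n^4N^{3/2}\theta^2\le\theta/2 .
$$
Along the whole iteration, each $\nu_p$ moves by at most $8n^2\sqrt Nq^{-1/4}$ in operator norm. Thus $Q(X,X)^{1/2}$ changes by at most $16n^2Nq^{-1/4}\|X\|_2$. By \eqref{eq:Nq} and \eqref{eq:start}, the lower bound on $Q$ in \eqref{eq:FQ} is preserved at every step when $q$ is large. The iteration converges, and its limit satisfies \eqref{eq:FQ}.
\end{proof}

\subsubsection{The feedback step}

We work on the event of Lemma \ref{le:init}. We prove by downward induction on $r$ that $R_r^r\le\Lambda^{2/3}$, and that there is an $(r,R_r)$-balanced state $\psi$ such that
\begin{equation}\label{eq:pol}
\|(J(Z)-\xi(Z))\psi\|\le\Lambda R_r^{-r/2}\|Z\|\qquad\hbox{for all $Z\in\fk^q$}.
\end{equation}

For $r=r_1$ we have $R_r^r=\Lambda^{2/3}\ge\sqrt{n\Lambda}$, and we take $\psi_0$. Lemma \ref{le:init}(i) gives \eqref{eq:pol}. The state $\psi_0$ is balanced by Lemma \ref{le:init}(i)--(ii) in degrees $s\le2r_1$, and by \eqref{eq:Lambda} in degrees $s>2r_1$.

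Assume the claim for $2r$, and set $R=R_{2r}$, $\sigma=R^r$, $N=N_r$ and $c=c_r$. By \eqref{eq:r0} and the induction hypothesis,
\begin{equation}\label{eq:sigma}
L_r^2\le\sigma\qquad\hbox{and}\qquad\sigma^3\le\Lambda .
\end{equation}
In particular $R_r^r=L_r\sigma\le\sigma^2\le\Lambda^{2/3}$. Let $\Psi$ be given by Lemma \ref{le:meas}. Part (iv) of that lemma, together with \eqref{eq:cov}, \eqref{eq:taylor}, \eqref{eq:Lambda} and \eqref{eq:pol} at level $2r$, gives
\begin{equation}\label{eq:pol2}
\|(J(Z)-\xi(Z))\Psi\|\le4\Lambda\sigma^{-1}\|Z\|\qquad\hbox{for all $Z\in\fk^q$}.
\end{equation}

Let $(Z_\beta)$ be an Auerbach basis of $(\cP_{2r},\|\cdot\|)$, and let $Y_\beta$ be associated by Lemma \ref{le:init}(iii) with its coordinate functionals. We set
$$
Y(t)=\sum_\beta t(Z_\beta)Y_\beta\qquad\hbox{and}\qquad\psi'(t)=e^{iJ(Y(t))}\Psi(t).
$$
Then $\xi(\ad_{Y(t)}X)=t(X)$ for all $X\in\cP_{2r}$. By Lemma \ref{le:meas}(i), with suprema taken over the support of $\Psi$,
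$$
\sup_t\|Y(t)\|\le\sum_\beta\sup_t|t(Z_\beta)|\,\|Y_\beta\|\le y:=c\,\sigma^2/\Lambda .
$$

Let $X\in\cP_s$. By \eqref{eq:cov}, we have $\|J(X)\psi'(t)\|=\|J(e^{-\ad_{Y(t)}}X)\Psi(t)\|$. If $s\le2r$, we use the identity
$$
J(X-\ad_{Y(t)}X)=\big(J(X)-t(X)\big)-\sum_\beta t(Z_\beta)\big(J(\ad_{Y_\beta}X)-\xi(\ad_{Y_\beta}X)\big).
$$
We bound the first term with Lemma \ref{le:meas}(ii), the sum with \eqref{eq:pol2}, and the Taylor remainder with \eqref{eq:taylor} and \eqref{eq:Lambda}. Since $\Lambda y^2\le c^2\sigma$ by \eqref{eq:sigma}, we find
\begin{align*}
\|J(X)\psi'\|&\le12N^2\|X\|_{r,R}+8\Lambda y\sigma^{-1}\|X\|+2\Lambda y^2\|X\|\\
&\le(12N^2+8c+2c^2)R^{\max(r,s)}\|X\| .
\end{align*}
If $s>2r$, Lemma \ref{le:meas}(iii) gives
$$
\|J(X)\psi'\|\le(6R^s+2\Lambda y)\|X\|\le(6+2c)R^s\|X\| .
$$
Both constants are at most $L_r=9c^2$, so \eqref{eq:step} holds. Finally $y\le c/\sigma$, and \eqref{eq:pol2} gives
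$$
\|(J(Z)-\xi(Z))\psi'\|\le(4\sigma^{-1}+2y)\Lambda\|Z\|\le3c\,\sigma^{-1}\Lambda\|Z\|\le(L_r\sigma)^{-1/2}\Lambda\|Z\| ,
$$
where the last inequality is $L_r^2\le\sigma$. This is \eqref{eq:pol} at level $r$. The induction is complete, and the state obtained for $r=r_0$ satisfies \eqref{eq:goal}. \qed

\begin{remark}\normalfont
Some condition on $q$ is necessary in Theorem \ref{th:states}(ii). Assume that $q=1$, and let $X$ range over an orthonormal basis of constant functions. Then $\sum_XJ(X)^2$ is the Casimir operator, a scalar of order $\kappa^2$. Hence no state satisfies \eqref{eq:goal} when $\kappa$ is large.
\end{remark}

\section{From almost laws to almost invariant vectors}
\label{sec:laws}

\subsection{Words close to the identity in an analytic norm}

Let $M=\Un^2$. A word $w\in\dF_2$ of length $s$ defines a polynomial map $M\to\Un$ of degree at most $s$, which we also denote by $w$. We use the following theorem of Thom \cite{Thom}: \emph{for every $n$ and every $\eta>0$, there exists $w\ne1$ in $\dF_2$ such that $\sup_M\|w-1\|\le\eta$.}

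For a polynomial map $x:M\to M_n(\dC)$, let $|x|_R$ be the infimum of $\sum_sR^s\sup_M\|x_s\|$ over all finite decompositions $x=\sum_sx_s$ with $x_s$ of degree at most $s$. This norm is submultiplicative and invariant under the adjoint.

\begin{lemma}\label{le:words}
There exists $R_0=R_0(n)>1$ such that for every $\eta>0$ there is a free pair $(a,b)$ of commutators with $|a-1|_{R_0}\le\eta$ and $|b-1|_{R_0}\le\eta$.
\end{lemma}

\begin{proof}
Let $w\ne1$ satisfy $\sup_M\|w-1\|\le1/16$, and let $z$ be a generator of $\dF_2$ which does not commute with $w$. Maximal cyclic subgroups of $\dF_2$ are malnormal, so $a=w$ and $b=zwz^{-1}$ do not commute. They thus form a free pair. Let $s$ bound their lengths, and set $R_0=2^{1/s}$. Then $|a-1|_{R_0}$ and $|b-1|_{R_0}$ are at most $1/8$.

Let $(a,b)$ be any free pair for which these two norms are at most $\eta\le1/8$. Inverses are adjoints, so $a^{-1}$ and $b^{-1}$ satisfy the same bound. From
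$$
aba^{-1}b^{-1}-1=\big((a-1)(b-1)-(b-1)(a-1)\big)a^{-1}b^{-1},
$$
we get $|aba^{-1}b^{-1}-1|_{R_0}\le2\eta^2(1+\eta)^2\le\eta/2$. The same holds for $ab^{-1}a^{-1}b$. These two commutators belong to the standard free basis of the derived subgroup of $\langle a,b\rangle$, so they form a free pair. We conclude by iterating.
\end{proof}

\subsection{Proof of Theorems \ref{th:det} and \ref{th:haar}}

Let $R_0$ be as in Lemma \ref{le:words}, and let $K$ and $C$ be given by Theorem \ref{th:states} for $M=\Un^2$. These constants depend only on $n$. We fix $\eta\le1/(4n)$ such that $128K^2\eta^2\le\varepsilon$, and we let $(a,b)$ be the corresponding free pair.

Let $u\in\{a,b\}$, and choose a decomposition $u-1=\sum_sx_s$ with $\sum_sR_0^s\sup_M\|x_s\|\le2\eta$. We define $H=-i\log u$ by the power series of the logarithm. Grouping the terms by degree, we write $H$ as a series of polynomial maps whose weighted sum of norms is at most $-\ln(1-2\eta)\le4\eta$. The values of $H$ are Hermitian. They are traceless, since $\det u=1$ and $|\tr\,H|\le4n\eta<2\pi$. We may therefore project each term on $\fk$, at the cost of a factor $2$, and obtain
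$$
H=\sum_{s\ge0}X_s,\qquad X_s\in\cP_s,\qquad\sum_sR_0^s\|X_s\|\le8\eta .
$$

Let $\pi$ be the representation in Theorem \ref{th:det} or in Theorem \ref{th:haar}. Let $g_p\in M$ be the pair of matrices attached to the first two generators in the $p$-th factor. Then $\pi(u)=e^{iJ(H)}$. If $\psi$ is the state given by Theorem \ref{th:states}(i) or (ii) respectively, \eqref{eq:goal} yields
$$
\|\pi(u)\psi-\psi\|\le\|J(H)\psi\|\le8K\eta .
$$
The auxiliary space does not change operator norms, and therefore
$$
\|\pi(P_{a,b})\|\ge\langle\pi(P_{a,b})\psi,\psi\rangle=4-\|\pi(a)\psi-\psi\|^2-\|\pi(b)\psi-\psi\|^2\ge4-\varepsilon .
$$
This proves both theorems. \qed

\subsection{Proof of Corollary \ref{cor:main} and Theorem \ref{th:balance}}

We apply Theorem \ref{th:haar} with $\varepsilon=1/2$. By the Borel--Cantelli lemma, almost surely $\|\pi_{q,\rho}(P_{a,b})\|\ge7/2>2\sqrt3$ for all $q$ large enough. Together with \eqref{eq:kesten} and Proposition \ref{prop:weak} below, this proves Corollary \ref{cor:main}.

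For Theorem \ref{th:balance}, let $M$ be the product of $k$ copies of the unit ball of $\fk$, and let $g_p=(h_{1,p},\ldots,h_{k,p})$. Then $H_i=J(X_i)$, where $X_i\in\cP_1$ is the $i$-th coordinate map. Theorem \ref{th:states}(i) with $R_0=2$ gives a state in which $\sum_iH_i^2$ has mean at most $4kK^2$. The smallest eigenvalue of this operator obeys the same bound, and we take for $\psi$ a corresponding unit eigenvector. \qed

\section{Appendix: Asymptotic freeness}
\label{sec:app}

\begin{proposition}\label{prop:weak}
For any sequence of signatures $\rho=\rho(q)$, the sequence $\pi_{q,\rho}$ is almost surely asymptotically free as $q\to\infty$.
\end{proposition}

\begin{proof}
Let $\phi$ be the normalized character of $\tilde\rho$, and let $w\ne1$ in $\dF_d$. By independence,
$$
\EE\Big|\frac{\tr\,\pi_{q,\rho}(w)}{\dim\pi_{q,\rho}}\Big|^2=\big(\EE|\phi(w(U_1,\ldots,U_d))|^2\big)^q,
$$
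where the $U_i$ are independent Haar variables on $\Un$. By the Borel--Cantelli lemma, it suffices to bound the last expectation away from one, uniformly in $\rho$.

The function $\delta(h)=(2-2|\phi(h)|)^{1/2}$ is the normalized Hilbert--Schmidt distance from $\tilde\rho(h)$ to the scalar unitaries. It is thus subadditive, and invariant under conjugation and inversion. Since $\int|\phi|^2=(\dim V_{n,\rho})^{-2}\le1/4$, it takes a value at least one. The quotient of $\Un$ by its center is a compact simple group. Hence for every non-scalar $h$ there is a smallest integer $k(h)$ such that every unitary is, up to a scalar, a product of at most $k(h)$ conjugates of $h^{\pm1}$. It follows that $\delta(h)\ge1/k(h)$ for all $\rho$.

Finally, $\mathrm{SO}(3)$ contains a free group of rank $d$, whose generators lift to $\mathrm{SU}(2)\subset\Un$. By continuity, $w(U_1,\ldots,U_d)$ is non-scalar with positive probability. This gives the required uniform bound.
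\end{proof}

\end{document}
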